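# A short proof that change of polarization is Bridgeland wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Martinez, and independently Yoshioka, showed that the variation of Gieseker moduli spaces on a surface under change of polarization is realized by a path of Bridgeland stability conditions. We deduce this from one elementary estimate. The path is a straight segment of central charges on a fixed heart. The proof uses no result about Bridgeland walls and quotes no large volume limit theorem.

## 1. Introduction

Let $X$ be a smooth complex projective surface. Divisor classes are numerical, and a *polarization* is a rational ample class. Fix the Chern character $v$ of an object of $D^b(X)$ of rank $r>0$. For $F\in D^b(X)$ and a real divisor class $L$, put
$$
\xi(F)=c_1(F)-\frac{\operatorname{rk}F}{r}\,c_1(v),\qquad
\chi_L(F)=\chi(F)-\frac{\operatorname{rk}F}{r}\,\chi(v)+L\cdot\xi(F).
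$$
Both functions are additive and vanish on $v$.

By Riemann–Roch, a torsion-free sheaf $E$ of class $v$ is *$L$-twisted $H$-Gieseker semistable* in the sense of [MW] if and only if
$$
\bigl(H\cdot\xi(A),\ \chi_L(A)\bigr)\le(0,0)\quad\text{lexicographically, for all subsheaves }A\subset E. \tag{1}
$$
It suffices to test saturated $A$, because this pair is positive on nonzero torsion sheaves. We write $M_H^L(v)$ for the moduli space, which is projective when $H$ and $L$ are rational [MW]. The Gieseker moduli space is $M_H(v)=M_H^0(v)$.

Suppose that $P$ is a polarization and that $A$ is a subsheaf of a $\mu_P$-semistable sheaf of class $v$, with $P\cdot\xi(A)=0$ and $\xi(A)\ne0$. The hyperplane $\xi(A)^\perp$ is then a *wall*. The *chambers* are the components of the complement of the walls in the ample cone. They are convex cones, and Gieseker semistability is constant on each of them. This classical fact is reproved in §5.1.

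Two chambers are *adjacent* if their closures contain a common polarization. If a single wall separates them, one obtains such a polarization by joining rational points of the two chambers and intersecting with that wall.

**Theorem.** *Let $H'$ and $H''$ be polarizations in adjacent chambers, and let $H$ be a polarization in the closure of both. There are a continuous path of Bridgeland stability conditions $\gamma_s=(Z_s,\mathcal A)$ for $s\in[-1,1]$, a segment of divisor classes $L_s$ with rational endpoints, and rational numbers $-1=s_0<\dots<s_n=1$, such that:*

* **(a)** *$M_{\gamma_s}(v)=M_H^{L_s}(v)$ for every $s$;*
* **(b)** *this space is constant on each interval $(s_i,s_{i+1})$;*
* **(c)** *it equals $M_{H'}(v)$ on $(s_0,s_1)$ and $M_{H''}(v)$ on $(s_{n-1},s_n)$.*

*The heart $\mathcal A$ does not depend on $s$, and $Z_s$ is an affine function of $s$.*

Here $M_{\gamma_s}(v)$ parametrizes the semistable objects of class $v$ in $\mathcal A$. We prove each equality by showing that the semistable objects are the same. The moduli functors then agree, since a family of complexes whose derived fibres are sheaves is a flat family of sheaves [Hu, Lemma 3.31]. By (b), every space on the path is defined by a rational twist, even when $s$ is irrational.

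### Previous work

Ellingsrud–Göttsche [EG] and Friedman–Qin [FQ] in rank two, and Matsuki–Wentworth [MW] in all ranks, factored a change of polarization into changes of twist. The realization by Bridgeland stability conditions is the main theorem of Bertram–Martinez [BM], and was obtained independently by Yoshioka [Yo, §5.2]. These are the two proofs I know.

* The proof in [BM] starts from Maciocia's boundedness theorem for Bridgeland walls [Ma]. It proves a monotonicity lemma by induction on the ranks of subobjects in varying hearts. It then determines the possible slopes of walls in a two-parameter family, transports boundedness from one ray to another, and applies a finiteness result from [MW].
* The proof in [Yo] shows that Bridgeland walls are pulled back from the positive cone of $v^\perp$. It identifies the relevant chambers by means of a large volume limit theorem.

For a fixed polarization and twist, the comparison of Bridgeland and Gieseker stability is well known. It goes back to Bridgeland [Br, Proposition 14.2], and Lo–Qin [LQ] obtained a threshold valid for all objects of a given class. Quantitative versions are in Ohkawa [Oh, Theorem 1.1], whose numerical hypothesis is uniform in the twist, in Minamide–Yanagida–Yoshioka [MYY, §2], and in Lo–Martinez [LM, §4]. Xu [Xu] recently treated the limit for a fixed polarization in all dimensions.

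### What is new

The contribution is the proof. We work at the polarization $H$ on the wall, tilt once at slope $\mu_H(v)-1$, and move only the twist. One estimate, Lemma 1, then gives all of the following:

* twisted semistability implies Bridgeland semistability along the whole path;
* Bridgeland semistability implies twisted semistability along the whole path;
* the moduli space changes only finitely often.

We never compare two hearts or follow an object along a Bridgeland wall. We do not need boundedness, nesting or local finiteness of Bridgeland walls, or boundedness of any family of sheaves.

Several ideas are borrowed. Making the central charge of $v$ purely imaginary is from [BM]. Applying Bogomolov's inequality to the last Harder–Narasimhan factor of $\mathcal H^0(E)$ appears in [LQ, §3]. Discreteness of the degree is a standard tool in large volume estimates, as in [MYY]. Section 4 is a version of the classical argument of [EG, FQ, MW].

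## 2. Two standard facts

Besides Riemann–Roch and Harder–Narasimhan (HN) filtrations for slope stability, the argument uses the following two results. Let $H$ be a polarization and $B$ a real divisor class, and write $\operatorname{ch}^B=e^{-B}\operatorname{ch}$.

**(I) Bogomolov's inequality** [HL, Theorem 3.4.1], combined with the Hodge index theorem. A $\mu_H$-semistable torsion-free sheaf $F$ satisfies
$$
\operatorname{ch}_2^B(F)\le\frac{(H\cdot\operatorname{ch}_1^B(F))^2}{2H^2\operatorname{rk}F}.
$$

**(II) Existence of stability conditions** [Br; AB; MS, Theorem 6.10]. Fix $\beta\in\mathbb R$. Let $\mathcal T$ consist of the sheaves whose torsion-free part has all HN slopes $\mu_H>\beta$. Let $\mathcal F$ consist of the torsion-free sheaves with all HN slopes $\mu_H\le\beta$. Put
$$
\mathcal A=\{E\in D^b(X):\ \mathcal H^{-1}(E)\in\mathcal F,\ \ \mathcal H^0(E)\in\mathcal T,\ \ \mathcal H^j(E)=0\text{ otherwise}\},
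$$
and let $d=H\cdot c_1-\beta\operatorname{rk}$, which is nonnegative on $\mathcal A$. If $B\cdot H=\beta$, $a>0$ and $u\in\mathbb R$, then
$$
Z=-\operatorname{ch}_2^B+a\operatorname{rk}+u\,d+i\,d
$$
defines a stability condition with heart $\mathcal A$, depending continuously on $(B,a,u)$.

This is the usual stability condition $\sigma_{\omega,B}$ with $\omega=\sqrt{2a/H^2}\,H$. Its charge has been composed with a real-linear map of $\mathbb C$ that fixes the real axis and preserves the upper half-plane.

## 3. The estimate and the comparison

Rescale $H$ to be $r$ times an integral class. Then $H^2\ge1$, and
$$
\delta(F):=H\cdot\xi(F)
$$
is an integer. In this section and the next, *slope* means $\delta/\operatorname{rk}=\mu_H-\mu_H(v)$. Take $\beta=\mu_H(v)-1$ in (II). Thus $\mathcal A$ is the tilt at slope $-1$, and
$$
d=\delta+\operatorname{rk},\qquad d(v)=r.
$$
In particular, **every subobject and every quotient in $\mathcal A$ of an object of class $v$ has $d\le r$.**

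Given $L$, put $B=K_X/2-L+\lambda H$, with $\lambda\in\mathbb R$ chosen so that $B\cdot H=\beta$. By Riemann–Roch, $\chi_L$ and $\operatorname{ch}_2^B+\lambda d$ have the same $\operatorname{ch}_2$ and $c_1$ terms. Hence
$$
\chi_L=\operatorname{ch}_2^B+\lambda d+b\operatorname{rk} \tag{2}
$$
for some $b\in\mathbb R$. Set $C_L=1+|\lambda|+|b|$. The quantities $B,\lambda,b,C_L$ depend continuously on $L$. Choose a real number
$$
t>(r+1)C_L,\qquad\text{and put}\qquad \theta=\chi_L+t\delta .
$$

**Lemma 1.** *Let $F$ be a torsion-free sheaf with all HN slopes in $(-1,0]$. Then*
$$
\chi_L(F)\le C_L\operatorname{rk}F.
$$
*If moreover $d(F)\le r$ and $\delta(F)<0$, then $\theta(F)<0$.*

*Proof.* The first inequality is additive, so we may assume that $F$ is slope semistable. Since $0<d(F)\le\operatorname{rk}F$, fact (I) gives $\operatorname{ch}_2^B(F)\le\operatorname{rk}F$. Now apply (2).

For the second claim, let $m=-\delta(F)\ge1$. Then $\operatorname{rk}F=d(F)+m\le(r+1)m$, so $\theta(F)\le\bigl((r+1)C_L-t\bigr)m<0$. ∎

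Define $Z=-\theta+i\,d$. By (2),
$$
Z=-\operatorname{ch}_2^B+(t-b)\operatorname{rk}-(t+\lambda)d+i\,d .
$$
Since $t>b$, fact (II) shows that $\sigma_{L,t}=(Z,\mathcal A)$ is a stability condition, continuous in $L$. We have $Z(v)=ir$. So an object of class $v$ in $\mathcal A$ is semistable exactly when $\theta\le0$ on all its subobjects, or equivalently when $\theta\ge0$ on all its quotients.

**Proposition 2.** *The $\sigma_{L,t}$-semistable objects of class $v$ in $\mathcal A$ are exactly the $L$-twisted $H$-Gieseker semistable sheaves of class $v$.*

*Proof.* Let $E$ be a twisted semistable sheaf of class $v$. It is slope semistable of slope $0$, so it lies in $\mathcal A$. Let $0\to A\to E\to Q\to0$ be exact in $\mathcal A$. The cohomology sequence shows that $A$ is a sheaf in $\mathcal T$ and gives an exact sequence of sheaves
$$
0\to\mathcal H^{-1}(Q)\to A\to I\to0,\qquad I\subset E.
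$$
Both outer terms are torsion-free with HN slopes $\le0$. Hence $A$ is torsion-free with HN slopes in $(-1,0]$. Moreover,
$$
\delta(A)\le\delta(\mathcal H^{-1}(Q))\le-\operatorname{rk}\mathcal H^{-1}(Q).
$$
If $\delta(A)<0$, then $\theta(A)<0$ by Lemma 1. Otherwise $\mathcal H^{-1}(Q)=0$, so $A$ is a subsheaf of $E$ with $\delta(A)=0$. Then $\theta(A)=\chi_L(A)\le0$ by (1). Thus $E$ is $\sigma_{L,t}$-semistable.

Conversely, let $E\in\mathcal A$ be $\sigma_{L,t}$-semistable of class $v$. Let $T$ be the torsion subsheaf of $\mathcal H^0(E)$, and put $G=\mathcal H^0(E)/T$. Then $\operatorname{rk}G\ge r>0$. Let $Q$ be the last HN factor of $G$. Both $Q$ and the kernel of $\mathcal H^0(E)\to Q$ lie in $\mathcal T$. So $Q$ is a quotient of $E$ in $\mathcal A$, and $\theta(Q)\ge0$.

By Lemma 1, $Q$ cannot have negative slope. Hence all HN slopes of $G$ are $\ge0$. The three summands in
$$
0=\delta(E)=\bigl(-\delta(\mathcal H^{-1}(E))\bigr)+\delta(T)+\delta(G)
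$$
are therefore nonnegative, and so they all vanish. Consequently $\mathcal H^{-1}(E)=0$, the sheaf $T$ has finite length, and $G$ is slope semistable of slope $0$. Now $T$ is a subobject of $E$ with $\theta(T)=\operatorname{length}T$, so $T=0$ and $E=G$.

Finally, let $A\subset E$ be a saturated subsheaf with $\delta(A)=0$. Each of $A$ and $E/A$ is zero or slope semistable of slope $0$. Thus $A$ is a subobject of $E$ in $\mathcal A$, and $\chi_L(A)=\theta(A)\le0$. This proves (1). ∎

The proof also shows that the subobjects of a semistable $E$ with $\theta=0$ are exactly the subsheaves giving equality in (1). So stable objects, Jordan–Hölder filtrations and S-equivalence agree as well.

## 4. Proof of the theorem

Rescale $H'$ and $H''$, like $H$, to be $r$ times integral classes. Let $C_0$ be the constant $C_L$ for $L=0$. Choose an integer $N>rC_0$ and put
$$
L_s=N\Bigl(\frac{1-s}{2}H'+\frac{1+s}{2}H''\Bigr).
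$$
Fix $t>(r+1)\max_{|s|\le1}C_{L_s}$, and define $\gamma_s=\sigma_{L_s,t}$. This is a continuous path with constant heart, and its charge is affine in $s$. Proposition 2 gives **(a)**.

**Proof of (b).** Call $A$ *critical* if it is a saturated subsheaf, with $\delta(A)=0$, of a $\mu_H$-semistable sheaf $E$ of class $v$. Apply Lemma 1 to $A$ and to $E/A$. Since $\chi_L(E/A)=-\chi_L(A)$, we obtain
$$
|\chi_L(A)|\le rC_L\qquad\text{for every }L. \tag{3}
$$

Consider the affine functions $f_A(s)=\chi_{L_s}(A)$ for all critical $A$. Their values at $s=\pm1$ lie in $\frac1r\mathbb Z$ and are bounded by (3). So there are only finitely many such functions, and they have rational coefficients. Let $s_1<\dots<s_{n-1}$ be the zeros in $(-1,1)$ of those that are not identically zero.

By (1), a sheaf of class $v$ is $L_s$-twisted $H$-Gieseker semistable exactly when it is $\mu_H$-semistable and $f_A(s)\le0$ for all its critical subsheaves $A$. This condition is constant on each $(s_i,s_{i+1})$.

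**Proof of (c).** By symmetry it suffices to treat $s\in(s_0,s_1)$. Let $A$ be critical.

* If $\xi(A)=0$, then $f_A(s)=\chi_0(A)$.
* If $\xi(A)\ne0$, then $H'\cdot\xi(A)$ is a nonzero integer, because $H'$ lies on no wall. By (3), $|\chi_0(A)|<N$. So $f_A(-1)=\chi_0(A)+N\,H'\cdot\xi(A)$ is nonzero and has the sign of $H'\cdot\xi(A)$. The same is then true of $f_A(s)$.

Hence the $\gamma_s$-semistable objects of class $v$ are the torsion-free sheaves $E$ such that
$$
E\text{ is }\mu_H\text{-semistable, and }\bigl(H'\cdot\xi(A),\chi_0(A)\bigr)\le(0,0)\text{ for all critical }A\subset E. \tag{4}
$$

Fix any torsion-free $E$ of class $v$. Let $P=H+\varepsilon H'$, with $\varepsilon>0$ rational and small depending on $E$. For subsheaves $A\subset E$ we have
$$
P\cdot\xi(A)=\delta(A)+\varepsilon\,H'\cdot\xi(A).
$$
If $E$ is not $\mu_H$-semistable, a fixed subsheaf with $\delta>0$ also destabilizes it for $P$. Suppose that $E$ is $\mu_H$-semistable. The numbers $H'\cdot\xi(A)$ are bounded above, by the HN filtration of $E$ for $H'$. So $P\cdot\xi(A)<0$ whenever $\delta(A)\le-1$. The remaining saturated subsheaves are the critical ones, and for them $P\cdot\xi(A)=\varepsilon H'\cdot\xi(A)$.

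Thus (4) holds exactly when $E$ is $P$-Gieseker semistable. Since $P$ lies in the chamber of $H'$, this is $H'$-Gieseker semistability. ∎

## 5. Complements

### 5.1. The chambers in the ample cone

For completeness, here is why Gieseker semistability is constant on a chamber. Let $P,P'$ be polarizations in one chamber, scaled so that $p=P\cdot\xi$ and $p'=P'\cdot\xi$ are integer valued. Let $E$ be $P$-Gieseker semistable of class $v$, so that $p\le0$ on its subsheaves.

Suppose that $p'>0$ on some subsheaf. Since $p'$ takes only finitely many positive values on subsheaves, the ratio $-p/p'$ attains a minimum $u\ge0$ among those with $p'>0$, say at $A_0$. Then $p+up'\le0$ on all subsheaves, with equality at $A_0$. So $P+uP'$ lies on a wall. This is impossible, because the chamber is a convex cone.

Hence $p'\le0$ on all subsheaves. If $p'(A)=0$, then $\xi(A)=0$, since $P'$ lies on no wall. Then $p(A)=0$, and so $\chi_0(A)\le0$. Thus $E$ is $P'$-Gieseker semistable.

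In [BM, §2], a wall is called a wall for Gieseker stability if it is defined by some $A\subset E$ with $\chi_0(A)\ge0$. Every wall has this property: saturate $A$, replace $E$ by $A\oplus E/A$, and use a summand with $\chi_0\ge0$. So that definition gives the same chambers as ours. Our proof is also unchanged if one adds further hyperplanes, such as the usual numerical walls.

### 5.2. One-dimensional sheaves

The same method gives the rank zero counterpart in [BM, §6]. Let $v$ now be the class of a one-dimensional sheaf, with $c=c_1(v)$. Let $H',H''$ be any integral ample classes, and put
$$
H_s=\frac{1-s}{2}H'+\frac{1+s}{2}H'',\qquad
\varphi_s(F)=\chi(F)-\chi(v)\,\frac{H_s\cdot c_1(F)}{H_s\cdot c}.
$$
A sheaf of class $v$ is $H_s$-Gieseker semistable exactly when $\varphi_s\le0$ on all its subsheaves.

Use (II) with $H=H'$ and $\beta=0$, and let $e=d(v)>0$. As in (2), write $\varphi_s=\operatorname{ch}_2^B+\lambda d+b\operatorname{rk}$. Choose $t>\max_{|s|\le1}(e^2+|\lambda|e+|b|)$, and put $\theta_s=\varphi_s-t\operatorname{rk}$. Then $\gamma_s=(-\theta_s+i\,d,\ \mathcal A)$ is a continuous path of stability conditions, with charge $ie$ on $v$. Applying (I) to HN factors gives
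$$
\theta_s(F)<0\quad\text{for every nonzero torsion-free }F\in\mathcal T\text{ with }d(F)\le e. \tag{5}
$$

Let $E\in\mathcal A$ be $\gamma_s$-semistable of class $v$. Its quotient $\mathcal H^0(E)/\text{torsion}$ vanishes by (5). Comparing ranks gives $\mathcal H^{-1}(E)=0$, so $E$ is a torsion sheaf. All its subsheaves are subobjects, and hence it is $H_s$-Gieseker semistable.

Conversely, let $A$ be a subobject of an $H_s$-Gieseker semistable sheaf $E$ of class $v$. Then $A\in\mathcal T$, and the sheaf map $A\to E$ has torsion-free kernel. So the torsion subsheaf $T\subset A$ embeds in $E$. By (5), $\theta_s(A)=\varphi_s(T)+\theta_s(A/T)\le0$. Therefore $M_{\gamma_s}(v)=M_{H_s}(v)$ for every $s$.

Finally, a subsheaf $A$ of a sheaf of class $v$ satisfies $0\le H_s\cdot c_1(A)\le H_s\cdot c$. So the affine function $(H_s\cdot c)\,\varphi_s(A)$ can vanish on $[-1,1]$ only if $|\chi(A)|\le|\chi(v)|$. There are finitely many such functions, all with rational coefficients. Hence the moduli space changes only at finitely many rational values of $s$.
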